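\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\HH}{H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\mathbb T}
\newcommand{\Qb}{\overline{\Q}_p}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\Gp}{\mathcal G_p}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
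\newcommand{\spe}{\mathrm{sp}}

\newtheorem*{Main}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Def}[Lem]{Definition}
\numberwithin{equation}{section}

\title{On Shalika models and $p$-adic $L$-functions in Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every weakly ordinary cohomological cuspidal representation of $\GL(2n)$ over a totally real field with a Shalika model lies in a Hida family, and that a single bounded measure interpolates the $p$-adic $L$-functions of all cuspidal members of this family. No condition is imposed on the weight, on the ramification, or on the non-vanishing of $L$-values.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The $p$-adic $L$-function of an ordinary elliptic eigenform belongs to a family. Using modular symbols, Mazur, Kitagawa \cite{Ki} and Greenberg--Stevens \cite{GS} showed that the measures attached to the forms in a Hida family are the specializations of one measure. We prove the corresponding statement for $\GL_{2n}$.

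Let $V$ be a cohomological cuspidal representation of $\GL_{2n}$ over a totally real field $F$ which has a Shalika model. Let $\Gp$ be the Galois group of the maximal abelian extension of $F$ unramified outside $p\infty$. Ash and Ginzburg \cite{AG} constructed a $p$-adic $L$-function when $V$ has trivial weight and $V_p$ is spherical and ordinary. Gehrmann \cite{Ge} allowed any weight and any ramification. His main theorem attaches a measure on $\Gp$ to each critical point, provided that $V_p$ has a weakly ordinary stabilization and that the associated locally algebraic representation has a lattice which is homologically of finite type. Later constructions need no such lattice and treat all critical points at once; see \cite{DJR}, \cite{LS}, \cite{BDW}, \cite{DJ} and \cite{Wi}.

These $p$-adic $L$-functions have been varied in families by Barrera Salazar--Dimitrov--Williams \cite{BDW}, by the same authors with Graham and Jorza \cite{BDGJW}, and by Dimitrov--Jorza \cite{DJ}. Those papers allow non-critical refinements of finite slope, which we do not consider. But even for ordinary $V$ they are subject to three restrictions:
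\begin{enumerate}[(A)]
\item At every finite place $V$ is spherical, or at least has vectors fixed by the parahoric subgroup of type $(n,n)$. Other tame levels require an unproven hypothesis on test vectors.
\item The existence of the family is deduced from a non-zero critical value. In general such a value is only known to exist if there is a non-central critical point, which fails in the weight considered by Ash and Ginzburg.
\item The family is only defined over a small neighbourhood of the weight of $V$.
\end{enumerate}
Our aim is to remove all three for every representation covered by Gehrmann's theorem, again without his hypothesis on lattices.

For each $\p\mid p$ choose a parabolic subgroup of some type $(n_1,\ldots,n_r,n_r,\ldots,n_1)$, and let $P$ be their product. There is a notion of $P$-ordinarity (Definition \ref{def:ord}), which for the type $(n,n)$ is Gehrmann's weak ordinarity. The relevant Iwasawa algebra $\Lambda$ has $[F:\Q]$ variables for the type $(n,n)$ and $n[F:\Q]$ variables for the Borel subgroup.

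\begin{Main}
Let $V$ be a $P$-ordinary cohomological cuspidal representation of $\GL_{2n}$ over $F$ with an $(\eta,\psi)$-Shalika model.
\begin{enumerate}[(a)]
\item The $P$-ordinary Hecke algebra is \'etale over $\Lambda$ at $V$. Let $\I$ be the normalization of its irreducible component through $V$. All arithmetic points of $\I$ in a Zariski neighbourhood of $V$ are cuspidal. Every cuspidal point $y$ of $\I$ gives a $P$-ordinary cohomological representation $V_y$ with an $(\eta,\psi)$-Shalika model.
\item Let $\varepsilon$ be the restriction to $F_\infty^*$ of a character of $\Gp$. There is a non-zero $\mathcal L^\varepsilon\in\I[[\Gp]]$ with the following property. For \emph{every} cuspidal point $y$ there is a constant $c_y\neq0$ such that
\[
\int_{\Gp}\chi\cyc^j\,dy(\mathcal L^\varepsilon)
=c_y\,c(V_{y,\infty},\varepsilon,j)\prod_{\p\mid p}e(V_{y,\p},\chi_\p,j+\tfrac12)\cdot L(V_y\otimes\chi,j+\tfrac12)
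\]
for all critical points $j+\frac12$ of $V_y$ and all finite order characters $\chi$ of $\Gp$ with $\chi_\infty\sgn^j=\varepsilon$.
\end{enumerate}
\end{Main}
Here $L$ is the product of the Euler factors at all finite places, $e$ is the modified Euler factor \eqref{eq:e}, and $c(V_{y,\infty},\varepsilon,j)\neq0$ is the usual Archimedean integral. We identify $\C$ with $\Qb$, so the complex period is part of $c_y$. The main results are:
\begin{itemize}
\item Existence and \'etaleness of the family (Theorem \ref{thm:family})
\item Construction of the measure over the family (Theorem \ref{thm:measure})
\item A bound, uniform in the family, for the number of vanishing central values in the cyclotomic tower (Corollaries \ref{cor:nv}, \ref{cor:borel} and \ref{cor:sym})
\end{itemize}
The last result includes representations whose only critical point is the central one, as long as they avoid a proper Zariski closed subset of the family. For $F=\Q$ and the type $(n,n)$ this subset is finite. One expects that it contains no cuspidal point at all. We have not been able to prove this.

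We now describe the proofs and their sources. Section \ref{sec:local} is local. We show that the Shalika functional never vanishes on the ordinary part of $V_\p$, by an analysis of orbits as in \cite{AG} and \cite{Ma}. We then identify the modified Euler factor with a Godement--Jacquet gamma factor. Formulas of this shape occur in \cite{LS} and \cite{JLST}.

The central argument is in Section \ref{sec:family}. The ordinary cohomology, which we set up following Hida \cite{Hi} and Ash--Stevens \cite{AS}, is spread over several degrees. The obstructions to deforming $V$ raise the degree by one. They commute with the outer automorphism of $\GL_{2n}$, which acts with opposite signs in adjacent degrees, and so they vanish. This replaces (B). The use of this automorphism goes back to work on Lefschetz numbers such as \cite{BLS}, and Xiang \cite{Xi} used it to deform self-dual eigensystems. For \'etaleness under the non-abelian Leopoldt conjecture see \cite{BGW}.

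In Section \ref{sec:measure} we construct modular symbols over $\Lambda$ from the open orbit of $\GL_n\times\GL_n$ on a flag variety, as in \cite{LRZ} and \cite{BDGJW}. To remove (A) we do not look for test vectors in families. We first interpolate imprimitive $L$-values and then divide by the missing Euler factors. Passing from non-central to central values is the method of \cite{Ja} and \cite{DJR}.

\bigskip
\textbf{Notions and Notations}. We fix an isomorphism $\Qb\cong\C$. It identifies the real places $v$ of $F$ with the embeddings $F\to\Qb$, and we write $v\to\p$ if $v$ induces $\p$. We put $d=[F:\Q]$ and $F_p=F\otimes\Q_p$, and $\psi$ is a non-trivial character of $\A/F$. Let $\oo$ be the valuation ring of a sufficiently large finite extension of $\Q_p$. We regard $\Gp$ as a quotient of $\A^*/F^*$ and put $\cyc(x)=|x|\Nm(x_p)/\Nm(x_\infty)$.

Let $G=\GL_{2n}$, with center $Z$. We write $(a,b)$ for the elements of the block diagonal subgroup $H=\GL_n\times\GL_n$. Let $N$ be the group of matrices $n(X)=\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$ and $Q=HN$. The Shalika group $S$ consists of the elements $(h,h)n(X)$ and carries the character $\eta\psi=\eta(\det h)\psi(\tr X)$.

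Standard parabolic subgroups and highest weights refer to the ordering
\[e_1,\ldots,e_n,e_{2n},\ldots,e_{n+1}\]
of the standard basis. The \textit{breaks} of a standard parabolic subgroup $P=MU$ are the dimensions of the proper non-zero subspaces it stabilizes. Its opposite is $P^-=MU^-$ and its modulus character is $\delta_P$. We call $P$ \textit{symmetric} if its type has the form $(n_1,\ldots,n_r,n_r,\ldots,n_1)$. Then $P=(P_1\times P_1^-)N$ and $M=M_1\times M_1$ for a block upper triangular subgroup $P_1=M_1U_1$ of $\GL_n$. In this case we put
\[
t_1=\operatorname{diag}(p^r1_{n_1},\ldots,p1_{n_r}),\qquad t=(t_1,t_1^{-1}),\qquad u_0=n(1_n).
\]
Over a $p$-adic field, $U_0$ and $M_0$ denote the groups of integral points, and $M_b$, $U^-_b$ the integral points congruent to $1$ modulo $p^b$. We put $M^+=\{m\in M\mid mU_0m^{-1}\subset U_0\}$.

\section{Preliminaries on measures}
A \textit{measure} is an element of $\Qb\otimes\Z_p[[\Gp]]$. Let $\I$ be a domain which is a finite extension of a power series ring over $\oo$. A \textit{point} of $\I$ is a continuous $\oo$-algebra homomorphism $y\colon\I\to\Qb$. It maps $L\in\I[[\Gp]]$ to a measure $y(L)$.

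\begin{Lem}\label{lem:div}
Let $\cE\in\I[[\Gp]]$ be a product of elements $f(\gamma)$, where $f\in1+X\I[X]$ and $\cyc(\gamma)$ has infinite order. Then no $y(\cE)$ is a zero divisor. If $L\in\I[[\Gp]]$ and $y(\cE)$ divides $y(L)$ for a Zariski dense set of points, then $\cE$ divides $L$.
\end{Lem}
\begin{proof}
Over the finite residue field $k$ of $\I$ the polynomial $f$ divides some $X^m-1$. An element of $k[[\Gp]]$ killed by $\gamma^m-1$ is invariant under a closed subgroup of order divisible by $p^\infty$, so it is zero. Thus multiplication by $\cE$ is injective on $k[[\Gp]]$. The module $\I[[\Gp]]$ is a product of copies of $\I$. By the topological Nakayama lemma, multiplication by $\cE$ is a split injection whose cokernel is again such a product. This gives the first claim. For the second, each coordinate of the image of $L$ in the cokernel vanishes on a dense set.
\end{proof}

\begin{Lem}\label{lem:baire}
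Let $\mathcal Y$ be a countable Zariski dense set of points, and let a measure $L_y$ be given for each $y\in\mathcal Y$. Put
\[\mathcal M=\{L\in\I[[\Gp]]\mid y(L)\in\Qb L_y\text{ for all }y\in\mathcal Y\}.\]
Then $\mathcal M$ has rank at most one over $\I$. If for each $y$ some $L\in\mathcal M$ satisfies $y(L)\in\Qb^*L_y$, then one $L\in\mathcal M$ does so for all $y$.
\end{Lem}
\begin{proof}
The $2\times2$ minors formed from the coordinates of two elements of $\mathcal M$ vanish on $\mathcal Y$, hence they are zero. The group $\mathcal M$ is closed in $\I[[\Gp]]$, hence compact. If $L_y\neq0$, then $y(\mathcal M)$ is infinite, so the kernel of $y$ is nowhere dense in $\mathcal M$. By Baire's theorem some $L$ avoids all these kernels. If $L_y=0$, there is no condition to check.
\end{proof}

\section{Local Shalika functionals}\label{sec:local}
In this section $F$ is a finite extension of $\Q_p$ with valuation ring $\cO$ and uniformizer $\varpi$, and $V$ is an irreducible generic representation of $G(F)$.

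\subsection{Slopes}
The slope of a supercuspidal representation of $\GL_m(F)$ with central character $\omega$ is $\ord_p(\omega(\varpi))/m$, counted $m$ times. The supercuspidal support of $V$ thus has slopes $s_1\leq\cdots\leq s_{2n}$. We call $V$ \textit{$P$-separated} if $s_k<s_{k+1}$ for every break $k$ of $P$. Let $z_k$ multiply the first $k$ basis vectors by $\varpi$ and fix the others. We write $V_U$ for the unnormalized Jacquet module.

\begin{Lem}\label{lem:slopes}
Let $P=MU$ be a standard parabolic subgroup. Every character $\alpha$ of the center of $M$ which occurs in $V_U$ satisfies
\[\ord_p\big((\delta_P^{-1/2}\alpha)(z_k)\big)\geq s_1+\cdots+s_k\quad\text{for all breaks }k.\]
If $V$ is $P$-separated, the sum $\sigma$ of the generalized eigenspaces for which all of these are equalities is an irreducible representation of $M$.
\end{Lem}
\begin{proof}
The left hand side is a sum of $k$ of the slopes, which gives the inequality. By \cite[9.7]{Ze}, $V$ is induced from essentially square integrable representations attached to pairwise unlinked segments. By the geometric lemma \cite{BZ} and \cite[9.5]{Ze}, $V_U$ has a filtration indexed by the ways of cutting each segment into consecutive, possibly empty, pieces, one for each block of $M$. Larger powers of $|\det|$, that is, smaller slopes, go to earlier blocks.

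If $V$ is $P$-separated, exactly one cutting gives equality at all breaks. It assigns to each block the members of the segments whose slopes lie in a certain interval. Unlinked segments remain unlinked when truncated to the same interval. So the corresponding subquotient is irreducible.
\end{proof}
\noindent We call $\sigma$ the \textit{minimal part} of $V_U$ and write $\alpha$ for its central character. For ordinary representations compare \cite{DJR} and \cite{He}.

\subsection{The Shalika functional on the minimal part}
From now on $P$ is symmetric and $V$ is $P$-separated. We assume that $V\cong V^\vee\otimes\eta$ and that $V$ has a non-zero $(S,\eta\psi)$-equivariant functional $\lambda$. The slopes are then symmetric about $\frac12\ord_p\eta(\varpi)$, so that
\begin{equation}\label{eq:mid}
s_{n+1}>\tfrac12\ord_p\eta(\varpi).
\end{equation}
Write the minimal part of $V_N$ as $\sigma_Q=(\tau\otimes\tau')\delta_Q^{1/2}$, with $\tau,\tau'$ irreducible representations of $\GL_n(F)$. The element $z=z_n$ acts on it by $\alpha(z)$.

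If $\varphi\in V$ maps to zero in $V_N$, then $\lambda(z^a\varphi)=0$ for large $a$, because $z$ contracts $N$. Hence, for $\varphi$ with image $\bar\varphi\in\sigma_Q$, the formula
\[\ell_Q(\bar\varphi)=\alpha(z)^{-a}\lambda(z^a\varphi),\qquad a\gg0,\]
defines a functional on $\sigma_Q$. It transforms under $(h,h)$ by $\eta(\det h)$.

\begin{Lem}\label{lem:nonzero}
The functional $\ell_Q$ is non-zero. Hence it identifies $\tau'$ with $\tau^\vee\otimes\eta$.
\end{Lem}
\begin{proof}
By second adjointness $V$ is a quotient of the normalized induction $I$ of $\tau\otimes\tau'$ from $Q^-$. We pull $\lambda$ back to $I$ and view $I$ as the sections of a sheaf on the Grassmannian of $n$-planes $A\subset F^{2n}$. The stabilizer of $A$ acts on the fibre through $\tau'$ on $\GL(A)$, through $\tau$ on $\GL(F^{2n}/A)$, and through the square root of its modulus character $\delta_A$. The sections supported on the planes transversal to $A_0=\langle e_1,\ldots,e_n\rangle$ form a subspace $I_0=C_c^\infty(N,\tau\otimes\tau')$. We claim that $\lambda(I_0)\neq0$.

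The group $S$ is the centralizer of the endomorphism $D\colon e_{n+i}\mapsto e_i\mapsto0$. The $S$-orbit of $A$ is determined by the relative position in $A_0$ of $B=A\cap A_0$ and $C=DA$, so there are finitely many orbits. Suppose that $\lambda(I_0)=0$. Then for some $A$ with $k=\dim B>0$ the fibre at $A$ has a non-zero functional which transforms under the stabilizer $S_A$ by $\eta\psi\cdot\delta_{S_A}$.

If $B\not\subset C$, there is an endomorphism $X$ of $A_0$ with $XC=0$, image in $B$, and $\psi(\tr X)\neq1$. Then $n(X)=1+XD$ acts trivially on $A$ and on $F^{2n}/A$, which is a contradiction.

If $B\subset C$, we may assume that
\[A=A'\oplus\langle e_{n+i}\mid k<i\leq n-k\rangle,\qquad A'=\langle e_i,e_{n+i}\mid i\leq k\rangle.\]
Let $A''=\langle e_i,e_{n+i}\mid k<i\leq n\rangle$. The group $1+\Hom_{F[D]}(A'',A')$ lies in $S_A$ and in the kernel of $\eta\psi$. It acts trivially on $F^{2n}/A$ and maps onto the unipotent radical of the stabilizer of $A'$ in $\GL(A)$. So the functional factors through the Jacquet module of $\tau'$ of type $(2k,n-2k)$.

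Let $g\in S_A$ be $\varpi$ on $A'$ and $1$ on $A''$. Then $\delta_A(g)=|\varpi|^{2kn}$. The Lie algebra of $S_A$ meets $\Hom_{F[D]}(A',A'')$ trivially, because $A\cap A''$ contains no non-zero $D$-stable subspace. Hence $\delta_{S_A}(g)=|\varpi|^{2k(n-k)}$. The central character $\omega$ of the $\GL_{2k}$-factor of some constituent of the normalized Jacquet module must therefore satisfy
\[\omega(\varpi)\,|\varpi|^{k(n-2k)}\,|\varpi|^{kn}=\eta(\varpi)^k\,|\varpi|^{2k(n-k)},\]
that is, $\omega(\varpi)=\eta(\varpi)^k$. But $\ord_p\omega(\varpi)\geq2ks_{n+1}$. This contradicts \eqref{eq:mid} and proves the claim.

On $I_0$ we have $\lambda(f)=\int\ell'(f(n(X)))\psi^{-1}(\tr X)\,dX$ for some functional $\ell'\neq0$. Take $f=1_L\otimes x$ with $\ell'(x)\neq0$ and $L$ a small lattice. The image of $f$ in $I_N$ is an eigenvector of $z$ with eigenvalue $\alpha(z)$, so $f$ maps to $\sigma_Q$. Moreover $\lambda(z^af)=\alpha(z)^a\lambda(f)\neq0$ for all $a\geq0$.
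\end{proof}

\subsection{Computation of modified Euler factors}
For a character $\chi$ of $F^*$ we have the zeta integral
\[\zeta(\varphi,\chi,s)=\int_{\GL_n(F)}\lambda((g,1)\varphi)\chi(\det g)|\det g|^{s-1/2}\,d^*g.\]
Its quotient by $L(V\otimes\chi,s)$ is entire \cite[Proposition 3.1]{FJ}. Using the gamma factor of \cite{GJ} we define
\begin{equation}\label{eq:e}
e(V,\chi,s)=\gamma(s,\tau\otimes\chi,\psi^{-1})^{-1}L(V\otimes\chi,s)^{-1}.
\end{equation}
For sufficiently ramified $\chi$ this is the inverse of an epsilon factor, so it has no zeros.

Let $J'=U_0M_bU_b^-$. By \cite[\S4.1]{Ca}, the part of $V^{J'}$ on which $[J'tJ']$ is invertible maps isomorphically onto $(V_U)^{M_b}$. For $m\in M^+$ the operator $[J'mJ']$ corresponds to $\delta_P(m)^{-1}[M_bmM_b]$. We call the preimage of a vector its \textit{canonical lift}.

\begin{Pro}\label{pro:euler}
Write $\sigma=\sigma_1\otimes\sigma_2$. There is a perfect pairing $\ell\colon\sigma_1\otimes\sigma_2\to\C$, transforming under $(m,m)$ by $\eta(\det m)$, with the following property. If $\varphi$ is a canonical lift of $x\in\sigma$ and $a$ is large in terms of $\varphi$ and $\chi$, then
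\[\alpha(t)^{-a}\zeta(u_0t^a\varphi,\chi,s)=\ell(x)\,e(V,\chi,s)\,L(V\otimes\chi,s).\]
In particular, $e(V,\chi,s)$ is entire.
\end{Pro}
\begin{proof}
Let $L$ be the lattice dual to $M_n(\cO)$ under $\psi(\tr XY)$. Since $\varphi$ is fixed by $n(M_n(\cO))$, we have $\lambda((g,1)\varphi)=0$ for $g\notin L$. The vector $\varphi$ is an eigenvector of $\sum_{X\bmod\varpi}n(X)z$ with eigenvalue $\delta_P(z)^{-1}\alpha(z)$. Hence $\bar\varphi\in\sigma_Q$, and $\lambda((\varpi g,1)\varphi)=\alpha(z)\lambda((g,1)\varphi)$ for $g\in L$. It follows that $\lambda((g,1)\varphi)=1_L(g)\ell_Q((g,1)\bar\varphi)$. With $L_a=t_1^{-a}Lt_1^{-a}$ we get
\[\lambda((g,1)u_0t^a\varphi)=\psi(\tr g)\,1_{L_a}(g)\,|\det g|^{n/2}f_a(g),\]
where $f_a(g)=|\det g|^{-n/2}\ell_Q((g,1)t^a\bar\varphi)$ is a matrix coefficient of $\tau$.

So the zeta integral is the Godement--Jacquet integral of $f_a\cdot(\chi\circ\det)$ against the Schwartz function $(\psi\circ\tr)1_{L_a}$. The Fourier transform of this function with respect to $\psi^{-1}$ is the characteristic function of the group $1+t_1^aM_n(\cO)t_1^a$, divided by its additive volume. For $g$ in this group $t_1^{-a}gt_1^a\equiv1\bmod p^{2a}$. Thus $f_a$ and $\chi\circ\det$ are constant on it for large $a$. The functional equation \cite[Theorem 3.3]{GJ} now gives
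\[\zeta(u_0t^a\varphi,\chi,s)=C\,\gamma(s,\tau\otimes\chi,\psi^{-1})^{-1}\,\ell_Q(t^a\bar\varphi),\]
where $C\neq0$ depends only on the Haar measures.

By \cite[\S4.2]{Ca}, the pairing $\ell_Q$ induces a perfect pairing $\ell''$ between the two factors of $(\sigma_Q)_{U_1\times U_1^-}$ such that
\[\ell_Q(t^a\bar\varphi)=\ell''(t^ax)=\alpha(t)^a\ell''(x)\quad\text{for large }a.\]
Now $\sigma_1$ is the summand of the first factor on which the eigenvalues of $t_1$ have least valuation, and $\sigma_2$ is the summand of the second factor defined in the same way by $t_1^{-1}$. By equivariance under $(t_1,t_1)$ these summands are dual to each other. We take $\ell=C\ell''|_\sigma$.
\end{proof}

\section{Cohomological cuspidal representations}
From now on $F$ is totally real, and $V$ is a cuspidal representation of $G(\A)$. Let $K_\infty$ be the product of the groups $\mathrm O(2n)Z(F_v)$ over the real places, and let $V_\mu$ be the algebraic representation of highest weight $\mu=(\mu_{v,i})$. We assume that $V$ is cohomological of weight $\mu$, i.e.~that one of the groups
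\[\HH^i(V_\infty)=\HH^i(\mathfrak g_\infty,K_\infty^\circ;V_\infty\otimes V_\mu^\vee)\]
is non-zero. Then $\mu_{v,i}+\mu_{v,2n+1-i}=w$ is independent of $v$ and $i$. The parameter of $V_v$ is a sum of $n$ distinct irreducible two-dimensional representations with determinant $\sgn^w|\cdot|^w$ (see \cite{Cl} and \cite[\S3.4]{GR}). We fix a Hecke character $\eta$ with $\eta_v=\sgn^w|\cdot|^w$ for all real $v$. Only such characters can occur in a Shalika model of $V$ \cite[proof of Theorem 5.3]{GaR}.

\subsection{Shalika models}
The following criterion is known; see the same proof in \cite{GaR}.
\begin{Lem}\label{lem:sympl}
$V$ has an $(\eta,\psi)$-Shalika model if and only if $V\cong V^\vee\otimes\eta$.
\end{Lem}
\begin{proof}
The isomorphism holds if and only if the partial $L$-function of $\wedge^2\otimes\eta^{-1}$ or that of $\Sym^2\otimes\eta^{-1}$ has a pole at $s=1$. The first case is equivalent to the existence of a Shalika model \cite{JS3}. In the second case $V$ is a transfer from a quasi-split $\mathrm{GSpin}_{2n}$ (see \cite{HS}, \cite{AsSh}), so its Archimedean parameters preserve non-degenerate symmetric forms up to $\eta_v$. By the above description, every form they preserve up to $\eta_v$ is alternating.
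\end{proof}

Suppose that $V$ has such a model. The Shalika functional is a product of local ones \cite{CS}. For a Hecke character $\chi$ and $\varphi=\otimes\varphi_v$, Friedberg and Jacquet \cite{FJ} prove that
\begin{equation}\label{eq:FJ}
\int_{Z(\A)H(F)\backslash H(\A)}\varphi(h)\,(\chi|\cdot|^{s-\frac12})\Big(\frac{\det h_1}{\det h_2}\Big)\,\eta(\det h_2)^{-1}dh=\prod_v\zeta_v(\varphi_v,\chi_v,s)
\end{equation}
in the sense of analytic continuation. At each finite place some $\varphi_v$ satisfies $\zeta_v(\varphi_v,\chi_v,s)=L(V_v\otimes\chi_v,s)$ for all unramified $\chi_v$. If all data are unramified, a spherical vector does so.

\subsection{Cohomology}\label{sec:coh}
For $K\subset G(\A^\infty)$ compact open put $Y_K=G(F)\backslash G(\A)/KK_\infty^\circ$. We use the following facts.
\begin{enumerate}[(I)]
\item The generalized eigenspaces of the unramified Hecke eigenvalues of a cuspidal representation $V$ in $\HH^i_c(Y_K,V_\mu^\vee)$ and in $\HH^i(Y_K,V_\mu^\vee)$ both equal $(V^\infty)^K\otimes\HH^i(V_\infty)$. These eigenvalues do not occur in the cohomology of the Borel--Serre boundary (see \cite{Fr}, \cite{JS2}).
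\item An eigensystem in the image of $\HH_c^i\to\HH^i$ comes from the discrete spectrum \cite{BG}.
\item Let $\mathfrak s$ be the space of traceless symmetric matrices. The factor at $v$ of $\HH^*(V_\infty)$ is $\Hom_{\SO(2n)}(\wedge^*\mathfrak s,V_v\otimes V_{\mu_v}^\vee)$. It has dimension $2\binom{n-1}{i-n^2}$ in degree $i$ \cite[Lemme 3.14]{Cl}. In the top degree $q=d(n^2+n-1)$ every character of $K_\infty/K_\infty^\circ$ occurs once in $\HH^q(V_\infty)$.
\end{enumerate}

\begin{Lem}\label{lem:Ktype}
All homomorphisms in (III) take values in one irreducible $\mathrm O(2n)$-submodule, which has multiplicity one in $V_v\otimes V_{\mu_v}^\vee$.
\end{Lem}
\begin{proof}
The $\SO(2n)$-module $\mathfrak s$ has $n^2$ positive weights, with sum $(2n,2n-2,\ldots,2)$, and the weight zero has multiplicity $n-1$. So the irreducible $\mathrm O(2n)$-module $\rho$ of this highest weight occurs $\binom{n-1}{i-n^2}$ times in $\wedge^i\mathfrak s$. It splits into two distinct $\SO(2n)$-modules. The minimal $\mathrm O(2n)$-type of $V_v$ has highest weight $(2\mu_{v,i}-w+2n+2-2i)_{i\leq n}$. It is the Cartan product of $\rho$ and the highest type of $V_{\mu_v}$, so $\rho$ occurs in $V_v\otimes V_{\mu_v}^\vee$. A single copy of $\rho$ accounts for the whole dimension in (III).
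\end{proof}

The point $j+\frac12$ is critical if and only if $-\mu_{v,n}\leq j\leq-\mu_{v,n+1}$ for all $v$. In this case $V_\mu^\vee$ has a non-zero functional $\beta_j$, unique up to a scalar, which transforms under $H$ by $\Nm(\det h_1)^j\Nm(\det h_2)^{-j-w}$ \cite[Propositions 6.1.1 and 6.3.1]{GR}.

We fix symmetric parabolic subgroups $P_\p$ and put $P=\prod_{\p\mid p}P_\p\subset G(F_p)$. The irreducible $M$-module $W=(V_\mu^\vee)^{U^-}$ has a non-zero functional $\beta$, unique up to a scalar, which transforms under $(m,m)$ by $\Nm(\det m)^{-w}$. A direct computation gives
\begin{equation}\label{eq:stab}
H\cap u_0P^-u_0^{-1}=\{(m,m)\mid m\in M_1\}.
\end{equation}
By counting dimensions, $Hu_0P^-$ is open in $G$. Therefore $\beta_j$ does not vanish on $u_0W$, and we normalize it by $\beta_j(u_0x)=\beta(x)$ for $x\in W$.

For a character $\varepsilon\colon F_\infty^*\to\{\pm1\}$, a superscript $\varepsilon$ denotes the part on which $K_\infty/K^\circ_\infty$ acts by $(\varepsilon\sgn^{n-1})\circ\det$. Choose a generator $[V_\infty]^\varepsilon$ of $\HH^q(V_\infty)^\varepsilon$. The symmetric space $X_H$ of $H(F_\infty)^\circ/Z(F_\infty)^\circ$ has dimension $q$. Evaluating $[V_\infty]^\varepsilon$ on a fixed basis of its tangent space and applying $\beta_j$ gives a vector in $V_\infty$.

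Consider the Archimedean zeta integral of this vector at $(\chi_\infty,j+\frac12)$. The action of $(\operatorname{diag}(-1,1,\ldots,1),1)$ at each real place shows that it vanishes unless $\chi_\infty\sgn^j=\varepsilon$. In that case we denote it by $c(V_\infty,\varepsilon,j)$. It is non-zero by Sun's theorem \cite{Sun}. Its dependence on $j$, which we do not need, is determined in \cite{JLST}.

\subsection{Ordinarity}
For $\p\mid p$ let $s_i$ be the slopes of $V_\p$, and put
\[h_i=-\ord_p(\varpi_\p)\sum_{v\to\p}\mu_{v,i}-(n+\tfrac12-i)\ord_p(\Nm\p),\qquad d_{\p,k}=\sum_{i\leq k}(s_i-h_i).\]
\begin{Lem}\label{lem:newton}
We have $d_{\p,k}\geq0$ for all $k$. If $0<k<2n$ and $d_{\p,k}=0$, then $s_k<s_{k+1}$.
\end{Lem}
\begin{proof}
The element $\mu(z_k)z_k$ preserves the standard lattice in $V_\mu^\vee$. So $\mu(z_k)$ times the Hecke operator of $z_k$ has integral eigenvalues on cohomology. If $s_k<s_{k+1}$, Lemma \ref{lem:slopes} for the maximal parabolic subgroup with break $k$ provides an eigenvalue of valuation $d_{\p,k}$. Hence $d_{\p,k}\geq0$ for these $k$. Using $z_{2n}^{\pm1}$ we also get $d_{\p,2n}=0$. Between two consecutive such indices $s_i$ is constant and $h_i$ is strictly increasing. So $d_{\p,k}$ is strictly concave there, and positive in the interior.
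\end{proof}

\begin{Def}\label{def:ord}
$V$ is $P$-ordinary if $d_{\p,k}=0$ for all $\p\mid p$ and all breaks $k$ of $P_\p$.
\end{Def}
By Lemmas \ref{lem:slopes} and \ref{lem:newton}, this holds if and only if $\mu(t)\delta_P(t)^{-1}t$ has a unit eigenvalue on $(V_p)_U$. Each $V_\p$ is then $P_\p$-separated, and the unit part of $(V_p)_U$ is the tensor product $\sigma$ of the minimal parts.

By second adjointness, a stabilization in the sense of \cite{Ge} gives an irreducible submodule of $(V_\p)_N$. It is weakly ordinary if $\mu(z)\delta_Q(z)^{-1}z$ acts on it with valuation at most $0$. So $V_p$ has a weakly ordinary stabilization if and only if $V$ is $Q$-ordinary.

\section{Hida families}\label{sec:family}
Let $K^p$ be the principal congruence subgroup of some level $\mathfrak n$ prime to $p$, and let $\Sigma$ be the set of primes dividing $\mathfrak n$. For $b\geq c\geq2$ put $J_b=U_0M_cU_b^-$. We write $J=J_c$ and $K=K^pJ$, and we fix an $M_0$-stable lattice $W^\circ\subset W$. We choose $\mathfrak n$ and $c$ so large that $K$ is neat, $\eta$ is trivial on $\det K$, $\psi$ is unramified outside $\mathfrak np$, and $M_c$ acts trivially on $W^\circ/p$.

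\subsection{Ordinary cohomology}
Let $\mathcal W$ be the maximal torsion-free quotient of $\prod_\p(\cO_\p^*)^{r_\p}$, where $r_\p$ is the number of blocks of $M_{1,\p}$. Put $\Lambda=\oo[[\mathcal W]]$. Taking the blockwise determinant of $m_1m_2^{-1}$ and removing powers of the uniformizers defines a homomorphism
\[\nu\colon M=M_1\times M_1\longrightarrow\mathcal W.\]
A point $\kappa$ of $\Lambda$ is \textit{arithmetic} if $\kappa\circ\nu$ agrees near $1$ with an algebraic character $\kappa_{\rm al}$ of $M$ and $\mu_\kappa=\mu+\kappa_{\rm al}$ is dominant. Then $\xi_\kappa=\kappa_{\rm al}\cdot(\kappa\circ\nu)^{-1}$ is a smooth character of $M$, which is trivial on the elements $(m,m)$. The arithmetic points are countable and Zariski dense.

Let $P^-$ act on $\Lambda\otimes W$ through $M$, by $[\nu(m)]^{-1}\otimes m$. We consider the module of measures
\[\cD=\oo[[J]]\,\widehat\otimes_{\oo[[J\cap P^-]]}\,(\Lambda\otimes W^\circ)=\Lambda[[U_0]]\otimes W^\circ.\]
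The monoid $\Delta=U_0M^+U_c^-$ acts on $\cD[1/p]$: if $gu=u'mu^-$, then $g(u\otimes x)=u'\otimes mx$. The element $\mu(t)t$ preserves $\cD$. The group $Z(F)\cap K$ consists of units of norm one and acts trivially. So $\cD$ defines a local system on $Y_K$, whose sections satisfy $f(gk)=k_p^{-1}f(g)$.

The operator $\cU=\mu(t)[JtJ]$ acts on its cohomology. After inverting $p$, so do the Hecke operators $T_g$ for all $g\in G(\A^{p,\infty})\times M^+$, and they commute with $\cU$. A subscript $\ord$ denotes the image of $\lim_k\cU^{k!}$.

Let $\kappa$ be arithmetic and $\cD_\kappa$ the specialization of $\cD$. Choose $b$ such that $\xi_\kappa$ is trivial on $M_b$. Then $\xi_\kappa$ extends to a character of $U_0M^+U_b^-$. We identify $W$ with $(V_{\mu_\kappa}^\vee)^{U^-}$ as a vector space. The map
\[\spe\colon\cD_\kappa\longrightarrow V_{\mu_\kappa}^\vee\otimes\xi_\kappa,\qquad u\otimes x\longmapsto ux,\]
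is equivariant for this monoid. We need the following form of Hida's control theorem.

\begin{Pro}\label{pro:control}
There is a bounded complex $C^\bullet$ of finite free $\Lambda$-modules such that
\[\cH^i(A):=\HH^i(C^\bullet\otimes_\Lambda A)=\HH^i_c(Y_K,\cD\otimes_\Lambda A)_{\ord}\]
for every finitely generated $\Lambda$-module $A$. For arithmetic $\kappa$ the map $\spe$ induces a Hecke equivariant isomorphism
\[\cH^i(\kappa):=\HH^i(C^\bullet\otimes_{\Lambda,\kappa}\Qb)\cong\HH^i_c(Y_{K^pJ_b},V_{\mu_\kappa}^\vee\otimes\xi_\kappa)_{\ord}.\]
The same statements hold for the cohomology of the Borel--Serre boundary.
\end{Pro}
\begin{proof}
A finite triangulation of the Borel--Serre compactification gives a complex whose terms are finite sums of copies of $\cD$. Comparing it with singular cochains, we lift $\cU$ to an endomorphism given by matrices with entries in the $\Z$-span of $\mu(t)JtJ$. The module $\cD$ is an inverse limit of finite modules on which $J$ and $\mu(t)t$ act. So the limit of $\cU^{k!}$ exists on cochains. Let $C^\bullet$ be its image.

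Modulo the maximal ideal of $\Lambda$, filter $\cD$ by the kernels $\mathrm{Fil}^m$, $m\geq0$, of push forward along reduction of $U_0$ modulo $p^m$. These submodules are $J$-stable and of finite index, and $\mu(t)t$ maps $\mathrm{Fil}^m$ into $\mathrm{Fil}^{m+1}$. Thus $\cU$ is topologically nilpotent on cochains with values in $\mathrm{Fil}^0$. Each $C^i$ is therefore a direct summand of a product of copies of $\Lambda$ with finite reduction. Hence it is finite free.

Since $tU_{b+1}^-t^{-1}\supset U_b^-$, the operator $\cU$ at level $J_{b+1}$ factors through level $J_b$. So pullback from $J$ to $J_b$ is an isomorphism on ordinary parts. It is Hecke equivariant because the sets $J_bmJ_b/J_b$ have common representatives for all $b$. The image of $\spe$ is a lattice. Its kernel is saturated and consists of measures of total mass zero, so the reduction of the kernel embeds into $\mathrm{Fil}^0$. Hence the kernel has no ordinary cohomology.
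\end{proof}

Let $\mathbf T$ be the abstract spherical Hecke algebra outside $\mathfrak np$, with coefficients in $\Lambda$. Let $y\colon\mathbf T\to\Qb$ extend an arithmetic point $\kappa$. A subscript $y$ denotes localization. The long exact sequences for a regular sequence generating the ideal of $\kappa$, together with Nakayama's lemma, show that
\begin{equation}\label{eq:support}
\cH^*(\Lambda)_y=0\iff\cH^*(\kappa)_y=0.
\end{equation}
The same holds for the boundary.

We call $y$ \textit{cuspidal} if these groups are non-zero and $y$ is the eigensystem of a cuspidal representation $V_y$. On the target of $\spe$, the operator $\cU$ is a unit times $\mu_\kappa(t)$ times the classical Hecke operator. So by (I), $V_y$ is $P$-ordinary of weight $\mu_\kappa$, and canonical lifting gives
\begin{equation}\label{eq:fibre}
\cH^i(\kappa)_y=X_y\otimes\HH^i(V_{y,\infty}),\qquad X_y=(V_y^{p,\infty})^{K^p}\otimes(\sigma_y\otimes\xi_\kappa)^{M_c}.
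\end{equation}
The representation $\sigma_y$ is irreducible, and $M^+$ and $t^{-1}$ generate $M$ as a monoid. Hence $X_y$ is an irreducible module for the operators $T_g$.

\subsection{The involution}
Put $\theta(g)=w_0\,{}^tg^{-1}w_0^{-1}$, where $w_0=\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$. Then $\theta(a,b)=({}^tb^{-1},{}^ta^{-1})$ and $\theta(n(X))=n({}^tX)$. So $\theta$ preserves $P$, $P^-$, $J_b$, $K$, $K_\infty^\circ$, $t$ and $\nu$.

By purity there is a linear automorphism $\iota$ of $V_\mu^\vee$ with $\iota\,\theta(g)=\Nm(\det g)^wg\,\iota$. It preserves $W$. The formula $u\otimes x\mapsto\theta(u)\otimes\iota x$ defines a $\Lambda$-linear automorphism of $\cD[1/p]$, also denoted by $\iota$, which satisfies the same relation for $g\in\Delta$.

The character $\eta^\flat(x)=\eta(x^\infty)\Nm(x_p)^w$ of $\A^*$ is trivial on $F^*F_\infty^*$. Therefore
\[(\theta^*f)(g)=\eta^\flat(\det g)\,\iota f(\theta g)\]
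defines an automorphism of $\cH^i(A)[1/p]$. It is natural in $A$ and commutes with connecting homomorphisms, with $\cU$, and with $K_\infty/K_\infty^\circ$. Moreover,
\begin{equation}\label{eq:theta}
T_g\,\theta^*=\eta(\det g)\,\theta^*\,T_{\theta(g)}.
\end{equation}
For the rest of this subsection let $y$ be cuspidal with $V_y\cong V_y^\vee\otimes\eta$. By \eqref{eq:theta}, $\theta^*$ acts on the localizations at $y$.

\begin{Lem}\label{lem:sign}
There is an automorphism $\vartheta$ of $X_y$ such that $\theta^*=(-1)^i\vartheta\otimes1$ on $\cH^i(\kappa)_y$ for all $i$.
\end{Lem}
\begin{proof}
Under $\spe$ the map $\iota$ becomes the analogous automorphism $\iota_\kappa$ of $V_{\mu_\kappa}^\vee$. The map $\varphi\mapsto(\eta\circ\det)\cdot(\varphi\circ\theta)$ preserves $V_y$ by multiplicity one, and by Schur's lemma it is a tensor product $\vartheta^\infty\otimes\vartheta_\infty$. Put $B=\vartheta_\infty\otimes\iota_\kappa$. Then $\theta^*$ is the tensor product of $\vartheta^\infty$ and the map $\omega\mapsto B\circ\omega\circ\wedge^i\theta$ on $\HH^i(V_{y,\infty})$.

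On $\mathfrak s$ we have $\theta=-\operatorname{Ad}(w_0)$, and $w_0\in K_\infty^\circ$. So the second map is $\omega\mapsto(-1)^iBw_0\circ\omega$. The operator $Bw_0$ commutes with $\mathrm O(2n)^d$. By Lemma \ref{lem:Ktype} it acts by one and the same scalar on the images of all $\omega$.
\end{proof}

After enlarging $\oo$ we may assume that $y$ takes values in $\oo[1/p]$. Let $R$ be the completion of $\Lambda[1/p]$ at $\kappa$, with maximal ideal $\m$.

\begin{Pro}\label{pro:free}
The $R$-modules $\cH^i(R)_y$ are free, with fibres $\cH^i(R/\m)_y$. For each $\varepsilon$ the algebra $\mathbf T$ acts on $\cH^q(R)_y^\varepsilon$ through a homomorphism $a_y^\varepsilon\colon\mathbf T\to R$, and
\[a_y^\varepsilon(T_g)=\eta(\det g)\,a_y^\varepsilon(T_{\theta(g)}).\]
\end{Pro}
\begin{proof}
Put $H^i=\cH^i(R/\m)_y$. We show by induction on $k$ that $\cH^i(R/\m^k)_y\to H^i$ is onto for all $i$. Assume this for $k$. As in the theorem on cohomology and base change, the functors $\cH^i(\cdot)_y$ are then exact on finite $R/\m^k$-modules. So $\cH^i(R/\m^k)_y$ is free over $R/\m^k$ with fibre $H^i$. The connecting homomorphism for $R/\m^{k+1}\to R/\m^k$ has a target killed by $\m$, so it factors through a map
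\[\partial\colon H^i\longrightarrow H^{i+1}\otimes\m^k/\m^{k+1}.\]
This map commutes with all $T_g$. Since $X_y$ is irreducible, it has the form $1\otimes\partial_\infty$ with respect to \eqref{eq:fibre}. It also commutes with $\theta^*$. Lemma \ref{lem:sign} gives $\vartheta\otimes\partial_\infty=-\vartheta\otimes\partial_\infty$, so $\partial=0$. This completes the induction. Since $C^\bullet$ consists of finite free modules, the first claim follows by passing to the limit.

The fibre of $\cH^q(R)_y^\varepsilon$ is absolutely irreducible under the $T_g$. By Burnside's theorem and Nakayama's lemma, these operators generate its full endomorphism ring over $R$. The algebra $\mathbf T$ commutes with them, so it acts by scalars. The last claim follows from \eqref{eq:theta}.
\end{proof}

\subsection{The family through $V$}
Let $\T$ be the image of $\mathbf T$ in the endomorphisms of $\cH^q(\Lambda)$. It is finite over $\Lambda$. A point of a finite $\T$-algebra is called arithmetic, resp.~cuspidal, if its restriction to $\Lambda$, resp.~$\mathbf T$, is so.

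Let $V$ be $P$-ordinary of weight $\mu$ with an $(\eta,\psi)$-Shalika model. We take $\mathfrak n$ divisible by the prime-to-$p$ conductor of $V$, and $c$ so large that $\sigma^{M_c}\neq0$. By Proposition \ref{pro:free}, $V$ then defines a cuspidal point $x$ of $\T$.

\begin{Thm}[Existence of the family]\label{thm:family}
The algebra $\T$ is \'etale over $\Lambda$ at $x$. Let $\I$ be the normalization of the irreducible component through $x$. There is an $f\in\I$ with $x(f)\neq0$ such that every arithmetic point $y$ of $\I$ with $y(f)\neq0$ is cuspidal. For every cuspidal point $y$ of $\I$, the representation $V_y$ has an $(\eta,\psi)$-Shalika model and $\T$ is \'etale over $\Lambda$ at $y$.
\end{Thm}
\begin{proof}
Fix $\varepsilon$. For the moment let $\I$ be the normalization of the image of $a_x^\varepsilon$, which is a domain and a finite extension of $\Lambda$. By Proposition \ref{pro:free} and strong multiplicity one, its cuspidal points satisfy $V_y\cong V_y^\vee\otimes\eta$. By Lemma \ref{lem:sympl} they have Shalika models.

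By (I) and \eqref{eq:support}, some $f_1\in\mathbf T$ with $x(f_1)\neq0$ kills the ordinary boundary cohomology over $\Lambda$. Choose a prime $v\nmid\mathfrak np$. Let $f_2\in\mathbf T$ have Satake transform $\prod_{i\neq j}(X_i-\Nm(v)X_j)$. Since $V_v$ is generic, $x(f_2)\neq0$. Put $f=f_1f_2$.

An arithmetic point $y$ of $\I$ with $y(f)\neq0$ occurs in $\cH^*(\kappa)$, but not in the ordinary boundary cohomology. By (II) it comes from the discrete spectrum. It is not residual, because a residual representation has two Satake parameters at $v$ with ratio $\Nm(v)$ \cite{MW}. So $y$ is cuspidal. In particular, the cuspidal points are Zariski dense in $\I$.

Let $\varepsilon'$ be another sign. By Proposition \ref{pro:free}, every cuspidal point of $\I$ lies in the support of $\cH^q(\Lambda[1/p])^{\varepsilon'}$. By density, $a_x^\varepsilon$ factors through the Hecke algebra of this module. The completion of that algebra at $x$ is $R$, via $a_x^{\varepsilon'}$. Hence $a_x^\varepsilon=a_x^{\varepsilon'}$, and the completion of $\T[1/p]$ at $x$ is $R$.

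We have only used that $x$ is cuspidal with $V_x\cong V_x^\vee\otimes\eta$. So the same conclusion holds at every cuspidal point of $\I$.
\end{proof}

Let $\mathcal N\subset\cH^q(\Lambda)\otimes_\Lambda\I$ be the submodule on which $\mathbf T$ acts through $\mathbf T\to\I$. At a cuspidal point $y$ the completion of $\I[1/p]$ is $R$, which is flat over $\I$. Thus $\mathcal N\otimes_\I R=\cH^q(R)_y$ is free, and
\begin{equation}\label{eq:N}
\mathcal N\otimes_{\I,y}\Qb=X_y\otimes\HH^q(V_{y,\infty}).
\end{equation}

\section{The measure}\label{sec:measure}
\subsection{Modular symbols}
In this subsection $K^p$ may be shrunk at the places in $\Sigma$. Put $J_H=J\cap H(F_p)$, and consider the character
\[\mathbf c\colon H(F)\backslash H(\A)\longrightarrow\oo[[\Gp]]^*,\qquad\mathbf c(h)=[\det h_1/\det h_2]\,\eta^\flat(\det h_2)^{-1}.\]
The orbit $\Omega$ of $u_0$ under $J_H$ is open and closed in $J/(J\cap P^-)=U_0$. By \eqref{eq:stab}, $\nu$ is trivial on the stabilizer of $u_0$, and $\beta$ transforms under this stabilizer by $\mathbf c$. We scale $\beta$ so that $\beta(W^\circ)\subset\oo$. Then there is a unique continuous $\Lambda$-linear map
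\[\rho\colon\cD\longrightarrow\Lambda[[\Gp]],\qquad\rho(hu_0\otimes x)=\mathbf c(h)\beta(x)\quad(h\in J_H,\ x\in W^\circ),\]
which kills the measures supported outside $\Omega$. It transforms under $J_H$ by $\mathbf c$.

Put $H(F)^+=H(F)\cap H(F_\infty)^\circ$. The manifold
\[Y_H=H(F)^+\backslash\big(X_H\times H(\A^\infty)/(K\cap H(\A^\infty))\big)\]
is oriented of dimension $q$, and it maps properly to $Y_K$ (see \cite{AG}). For a local section $f$ of $\cD$, the function $h\mapsto\mathbf c(h)\rho(f(h))$ is a section of the constant sheaf on $Y_H$. Restriction and integration therefore give a $\Lambda$-linear map
\[\Ev\colon\cH^q(\Lambda)\longrightarrow\Lambda[[\Gp]],\qquad\Phi\longmapsto\int_{Y_H}\mathbf c\cdot\rho(\Phi).\]
The same formula attaches a measure to each class in $\cH^q(\kappa)$, compatibly with specialization.

\begin{Pro}[Interpolation property]\label{pro:interpol}
Let $y$ be a cuspidal point of $\I$. Let $\Phi\in\cH^q(\kappa)_y$ correspond to $(\otimes_{v\nmid p\infty}\varphi_v)\otimes x_p\otimes[V_{y,\infty}]^\varepsilon$, with all $\varphi_v\neq0$. Let $s=j+\frac12$ be critical and $\chi$ a finite order character of $\Gp$. Then $\int\chi\cyc^j\,d\Ev(\Phi)$ vanishes unless $\chi_\infty\sgn^j=\varepsilon$. In that case it equals
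\[C\,\ell(x_p)\,c(V_{y,\infty},\varepsilon,j)\prod_{\p\mid p}e(V_{y,\p},\chi_\p,s)\prod_{v\in\Sigma}\frac{\zeta_v(\varphi_v,\chi_v,s)}{L(V_{y,v}\otimes\chi_v,s)}\cdot L(V_y\otimes\chi,s),\]
where $C\neq0$ is independent of $\chi$ and $j$.
\end{Pro}
\begin{proof}
The sets $ut^aU_0t^{-a}\subset U_0$ are the fibres of the projection to $J/(J\cap t^aJt^{-a})$, so $J$ permutes them. For large $a$ the set $\Omega_a=u_0t^aU_0t^{-a}$ lies in $\Omega$. Its stabilizer $J_{H,a}$ in $J_H$ has index $\vol(\Omega)\delta_P(t)^{-a}$, where $\vol(U_0)=1$. Let $\rho_a$ be restriction to $\Omega_a$ followed by $\rho$. Then
\[\rho=\sum_{h\in J_H/J_{H,a}}\mathbf c(h)\,\rho_a\circ h^{-1}.\]
Hence $\Ev(\Phi)$ is the integral of $\mathbf c\cdot\rho_a(\Phi)$ over the cover $Y_{H,a}$ of level $J_{H,a}$. Since $J_{H,a}$ contains $J\cap Z(F_p)$, the degree of this cover is the above index.

We specialize at $\kappa$ and $\chi\cyc^j$. Let $h\in J_H$ and write $hu_0=umu^-$. From the definitions,
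\[\rho(u\otimes x)=\chi_p(\det h_1/\det h_2)\,\xi_\kappa(m)^{-1}\,\beta_j(ux).\]
The factor in front of $\beta_j$ is locally constant in $u$ and equals $1$ at $u_0$. So for large $a$ we have $\rho_a=\beta_j\circ\spe$ on the measures supported on $\Omega_a$.

Now write $\Phi=\cU^a\Phi_a$. In $\cU^a=\mu(t)^a\sum_uut^a$ the term indexed by $u$ produces measures supported on $ut^aU_0t^{-a}$. Only $u=u_0$ survives $\rho_a$. The class $\phi=\spe(\Phi)$ is an eigenvector of the classical Hecke operator of $t$, with eigenvalue $\delta_P(t)^{-1}\alpha(t)$. Hence
\[\rho_a(\Phi)=\delta_P(t)^a\alpha(t)^{-a}\,\beta_j(u_0t^a\phi)\quad\text{on }Y_{H,a}.\]

Cusp forms decrease rapidly, so the integral over $Y_{H,a}$ can be computed with the associated differential form, as in \cite[\S6]{GR}. It becomes the period \eqref{eq:FJ}, multiplied by the degree of the cover and a fixed volume. The powers of $\delta_P(t)$ cancel. The vector at $p$ is thus $\alpha(t)^{-a}u_0t^a\varphi_p$, where $\varphi_p$ is the canonical lift of $x_p$. The formula follows from Proposition \ref{pro:euler} and Section \ref{sec:coh}.
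\end{proof}

The pairing $\ell$ is perfect, and $\xi_\kappa$ and $\eta\circ\det$ are trivial on the diagonal of $M_c$ and on $M_{1,c}$ respectively. So $\ell$ is non-zero on $(\sigma_y\otimes\xi_\kappa)^{M_c}$. Choosing test vectors at the places in $\Sigma$, we obtain a measure $L_p^\varepsilon(V_y)$ with
\begin{equation}\label{eq:Lp}
\int\chi\cyc^j\,dL_p^\varepsilon(V_y)=c(V_{y,\infty},\varepsilon,j)\prod_{\p\mid p}e(V_{y,\p},\chi_\p,j+\tfrac12)\cdot L(V_y\otimes\chi,j+\tfrac12)
\end{equation}
for $j+\frac12$ critical and $\chi_\infty\sgn^j=\varepsilon$, and with integral zero for the other signs. These values determine the measure.

\subsection{Euler factors at the ramified places}
\begin{Lem}\label{lem:tame}
For $v\in\Sigma$ there is a polynomial $\cE_v\in1+X\I[X]$ such that
\[y(\cE_v)(\Nm(v)^{-s})=L(V_{y,v},s+\tfrac12)^{-1}\]
for all cuspidal points $y$ of $\I$.
\end{Lem}
\begin{proof}
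Let $K_1(m)\subset G(\cO_v)$ be the group of matrices whose last row is congruent to $(0,\ldots,0,1)$ modulo $v^m$. Let $m_0$ be the conductor exponent of $V_v$. For $m\leq m_0$ we have $K_1(m)\supset K_v$. By \eqref{eq:N}, the dimension of the $K_1(m)$-invariants in the fibre at any cuspidal point equals the rank of $\mathcal N^{K_1(m)}$. So all $V_{y,v}$ have conductor exponent $m_0$.

By Kondo and Yasuda \cite{KY}, the coefficients of the polynomial $L(V_{y,v},s+\frac12)^{-1}$ are the eigenvalues on the new vector of certain Hecke operators of level $K_1(m_0)$. These operators have coefficients in $\Z[\Nm(v)^{-1}]$ and depend only on $m_0$. Since $K_v$ has pro-order prime to $p$, the cohomology of level $K_v$ is the module of $K_v$-invariants at any deeper level at $v$. So these operators preserve the finitely generated module $\mathcal N^{K_1(m_0)}$.

They act by scalars on its fibres at a dense set of points, hence on its generic fibre. These scalars are integral over $\I$, so they lie in $\I$. They are the coefficients of $\cE_v$.
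\end{proof}

\begin{Thm}[The measure over the family]\label{thm:measure}
For each $\varepsilon$ there is an $\mathcal L^\varepsilon\in\I[[\Gp]]$ such that
\[y(\mathcal L^\varepsilon)\in\Qb^*\cdot L_p^\varepsilon(V_y)\quad\text{for every cuspidal point }y\text{ of }\I.\]
It is unique up to a factor in the fraction field of $\I$. It is non-zero if $\varepsilon$ is the restriction of a character of $\Gp$.
\end{Thm}
\begin{proof}
For $v\in\Sigma$ write $1_{\GL_n(\cO_v)}(g)=\int f_v(X)\psi(\tr gX)\,dX$, where $dX$ gives $M_n(\cO_v)$ volume one. The Schwartz function $f_v$ takes rational values. So $e_v=\int f_v(X)n(X)\,dX$ acts functorially on all smooth representations over $\Q$. For unramified $\chi_v$ we have
\[\zeta_v(e_v\varphi_v,\chi_v,s)=\int_{\GL_n(\cO_v)}\lambda_v((k,1)\varphi_v)\,d^*k=:\lambda_v'(\varphi_v),\]
which is independent of $\chi_v$ and $s$. The functional $\lambda'_v$ is non-zero. Indeed, start with $\lambda_v(\varphi_v)\neq0$, and use a similar operator to cut $g\mapsto\lambda_v((g,1)\varphi_v)$ down to a small neighbourhood of $1$.

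Let $\Phi\in\mathcal N[1/p]^\varepsilon$ and $g\in\prod_{v\in\Sigma}G(F_v)$. Put
\[L'=\Ev\Big(\prod_{v\in\Sigma}e_v\cdot g\Phi\Big)\in\I[[\Gp]][1/p],\qquad\cE=\prod_{v\in\Sigma}\cE_v([\varpi_v]).\]
After multiplying $\Phi$ by a power of $p$ we have $L'\in\I[[\Gp]]$. By Proposition \ref{pro:interpol} and Lemma \ref{lem:tame}, for every cuspidal point $y$,
\[y(L')=c_y\cdot y(\cE)\cdot L_p^\varepsilon(V_y).\]
Here $c_y$ is, up to a non-zero factor, the value of $(\otimes_v\lambda_v'\circ g_v)\otimes\ell$ on $y(\Phi)$. By Lemma \ref{lem:div} we have $L'=\cE L$ with $L\in\I[[\Gp]]$, and $y(L)=c_yL_p^\varepsilon(V_y)$ for all cuspidal $y$.

Fix one cuspidal point $y$. By \eqref{eq:N} the vectors $y(\Phi)$ span $X_y\otimes[V_{y,\infty}]^\varepsilon$, and each $V_{y,v}$ is spanned by the translates of its $K_v$-fixed vectors. So $\Phi$ and $g$ can be chosen with $c_y\neq0$. Lemma \ref{lem:baire} now gives existence and uniqueness.

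Finally, choose a cuspidal point $y$ whose weight satisfies
\begin{equation}\label{eq:gap}
(\mu_\kappa)_{v,n}>(\mu_\kappa)_{v,n+1}\quad\text{for all real places }v.
\end{equation}
This is possible because such weights are Zariski dense. Then $V_y$ has a critical point $j+\frac12\geq1-\frac w2$. At this point no twisted $L$-function vanishes \cite{JS1}. The modified Euler factors are non-zero if $\chi$ is sufficiently ramified at all $\p\mid p$, which can be arranged by twisting with a character of the cyclotomic $\Z_p$-extension. So $L_p^\varepsilon(V_y)\neq0$ by \eqref{eq:Lp}.
\end{proof}
\noindent Theorems \ref{thm:family} and \ref{thm:measure}, together with \eqref{eq:Lp}, give the theorem of the introduction.

\subsection{Central values}
Assume that $w$ is even. The center $s_0=j_0+\frac12$, where $j_0=-w/2$, is then critical for all $V_y$. Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension of $F$. We fix a finite order character $\chi_0\colon\Gp\to\oo^*$.

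\begin{Cor}[Uniform non-vanishing]\label{cor:nv}
There are an integer $B$ and a non-zero ideal $\mathfrak a\subset\I$ such that, for every cuspidal point $y$ of $\I$:
\begin{enumerate}[(a)]
\item If $y(\mathfrak a)\neq0$, then $L(V_y\otimes\chi_0\chi,s_0)=0$ for at most $B$ finite order characters $\chi$ of $\Gamma$.
\item If $y$ satisfies \eqref{eq:gap}, then $y(\mathfrak a)\neq0$.
\end{enumerate}
The cuspidal points of the same weight as $V$ with $y(\mathfrak a)\neq0$ are Zariski dense. If $F=\Q$ and $P=Q$, all but finitely many arithmetic points are cuspidal and satisfy $y(\mathfrak a)\neq0$.
\end{Cor}
\begin{proof}
Let $\varepsilon=\chi_{0,\infty}\sgn^{j_0}$. Twist $\mathcal L^\varepsilon$ by $\chi_0\cyc^{j_0}$ and push it forward to $\I[[\Gamma]]\cong\I[[X]]$. Let $\mathfrak a$ be the ideal generated by the coefficients of the resulting series $\sum a_iX^i$. Since $\I$ is Noetherian, $\mathfrak a=(a_0,\ldots,a_B)$ for some $B$.

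If $y(\mathfrak a)\neq0$, the least valuation of the $y(a_i)$ is attained at some $i\leq B$. By Weierstrass preparation, $\sum y(a_i)X^i$ has at most $B$ zeros in the open unit disc. Together with \eqref{eq:Lp} this proves (a).

Under \eqref{eq:gap} the point $s_0+1$ is critical. A finite order twist of $\cyc$ factors through $\Gamma$. So the argument at the end of the previous proof gives a non-zero value of the series, which proves (b).

For the last two claims, recall the element $f$ of Theorem \ref{thm:family}. The finite order characters of $\mathcal W$ are Zariski dense and satisfy $\mu_\kappa=\mu$, and $f\mathfrak a\neq0$. If $F=\Q$ and $P=Q$, then $\I[1/p]$ has dimension one.
\end{proof}

\section{Examples}
We first take $P$ to be the Borel subgroup at all $\p\mid p$, and we keep $\eta$, $\chi_0$ and $\mathfrak n$ fixed, with $w$ even. Let $V'$ be any $P$-ordinary cohomological cuspidal representation with an $(\eta,\psi)$-Shalika model whose prime-to-$p$ conductor divides $\mathfrak n$. Its minimal part is a character, which by Proposition \ref{pro:euler} factors through $\nu$ on $M_c$. By \eqref{eq:fibre} and Proposition \ref{pro:free}, $V'$ is therefore a cuspidal point of $\T$, whatever its weight and its conductor at $p$ are. The proofs above apply with this point in place of $x$. As $\T$ has finitely many components, we obtain:

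\begin{Cor}\label{cor:borel}
There is a constant $B$, depending only on $F,n,p,\eta,\chi_0$ and $\mathfrak n$, with the following property. If $V'$ is as above and its weight satisfies \eqref{eq:gap}, then $L(V'\otimes\chi_0\chi,s_0)=0$ for at most $B$ finite order characters $\chi$ of $\Gamma$.
\end{Cor}

Our second example concerns the odd symmetric powers considered in \cite{Ge}. In weight $2$ their only critical point is the central one.

\begin{Cor}\label{cor:sym}
Fix $n$, $p$, and an integer $N_0$ prime to $p$. Let $g$ run through the $p$-ordinary newforms without complex multiplication, of any even weight and of any level $N_0p^r$. There is a constant $B$ such that, for all but finitely many $g$, the central value of $L(\Sym^{2n-1}g\otimes\chi,s)$ vanishes for at most $B$ Dirichlet characters $\chi$ of $p$-power conductor. All exceptional $g$ have weight $2$.
\end{Cor}
\begin{proof}
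These forms lie in finitely many Hida families without complex multiplication. Let $\mathbb J$ be the coefficient ring of one of them; we allow ourselves to replace it by finite extensions. We twist the family by a $\mathbb J$-valued character of $\Gamma$ so that its determinant becomes constant. At a point of even weight this is a twist by an algebraic Hecke character of $p$-power conductor. It only permutes the central values in question.

By Newton and Thorne \cite{NT}, the symmetric powers of the twisted forms are cuspidal. They are cohomological, ordinary for the Borel subgroup, and of bounded conductor away from $p$. By Lemma \ref{lem:sympl} they have Shalika models for one and the same $\eta$. So they are cuspidal points of one Hecke algebra $\T$.

Their weights and Hecke eigenvalues are interpolated by a homomorphism $\mathbf T\to\mathbb J$. By density it factors through $\T$. Since $\mathbb J$ is a domain, it extends to the normalization $\I$ of one component. Apply Corollary \ref{cor:nv} to $\I$, with $\chi_0$ running through the characters of the torsion subgroup of $\Z_p^*$. Forms of weight at least $4$ satisfy \eqref{eq:gap}. So each of the resulting ideals $\mathfrak a$ has non-zero image in $\mathbb J$. Since $\mathbb J[1/p]$ has dimension one, this image vanishes at only finitely many points.
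\end{proof}

\end{document}
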